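\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{Lemma}[theorem]{Lemma}
\newtheorem{Corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Example}[theorem]{Example}
\newtheorem{Definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\pp}{\mathbb{P}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\e}{\vec{e}}
\newcommand{\ee}{\vec{e}\,'}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tr}{Tr}
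\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Div}{div}

\title{A short proof of the refined Brill--Noether theorem over Hurwitz spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
H.~Larson proved that if $f\colon C \to \pp^1$ is a general cover of degree $k$ and genus $g$, then the line bundles $L$ for which $f_*L$ has a given splitting type form a smooth variety of the expected dimension, non-empty exactly when that dimension is nonnegative. We give a short proof, valid in every characteristic. The main point is that an obstruction to smoothness is a nilpotent operator. It survives specialization to an elliptic curve, where nilpotence forces it to have rank one, and an obstruction cannot have rank one.
\end{abstract}

\maketitle

\section{Introduction}

The basic objects of Brill--Noether theory are the varieties $W^r_d(C)$ of degree $d$ line bundles with at least $r+1$ sections on a curve $C$. When $C$ has general moduli, their dimensions and singular loci are given by the theorems of Griffiths--Harris \cite{GH} and Gieseker \cite{G}. Both theorems can fail for a general $k$-gonal curve. In that case, the dimension of $W^r_d(C)$ was found by Pflueger \cite{Pf} and Jensen--Ranganathan \cite{JR}. Its components were then explained by H.~Larson \cite{L} and Cook-Powell--Jensen \cite{CPJ1} by means of the following stratification.

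Fix an algebraically closed field $\ff$ and an integer $k \geq 2$. Let $\cH_{k,g}$ be the Hurwitz space of degree $k$ covers $f\colon C \to \pp^1$ with $C$ smooth and connected of genus $g$. A \textit{splitting type} is a list of integers $\e = (e_1 \leq \cdots \leq e_k)$. We write $\cO(\e) = \bigoplus \cO_{\pp^1}(e_i)$ and $|\e| = \sum e_i$. The associated \textit{splitting locus} is
\[\Sigma_{\e}(C,f) = \{L \in \Pic^d(C) : f_*L \cong \cO(\e)\}, \qquad d = g + k - 1 + |\e|,\]
the value of $d$ being forced by Riemann--Roch. Its expected codimension is
\[u(\e) = h^1(\pp^1, End(\cO(\e))) = \sum_{i<j} \max\{0, e_j - e_i - 1\}.\]

\begin{Example}
Let $k = 3$ and $g = 4$, and put $H = f^*\cO_{\pp^1}(1)$. In general $H$ and $\omega_C \otimes H^{-1}$ are distinct. They have splitting types $(-2,-2,1)$ and $(-3,0,0)$, each with $u = 4$. On special curves they coincide, and have type $(-3,-1,1)$, with $u = 5 > g$.
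\end{Example}

Our purpose is to give a simpler proof of the main theorem of \cite{L}.

\begin{theorem}[H.~Larson] \label{main}
For all $f\colon C \to \pp^1$ in a non-empty open subset of $\cH_{k,g}$, and all splitting types $\e$, the locus $\Sigma_{\e}(C,f)$ is non-empty if and only if $u(\e) \leq g$. When non-empty, it is smooth of pure dimension $g - u(\e)$.
\end{theorem}

If $g = 0$, no twist of $f_*L$ has both $h^0$ and $h^1$ non-zero, so $f_*L$ is the unique bundle of its rank and degree with $u = 0$. From now on we take $g \geq 1$.

\begin{remark}
In characteristic zero or greater than $k$, the space $\cH_{k,g}$ is irreducible \cite{F1}, so the open set is dense. In the remaining characteristics, \cite{L} asserts the conclusion for a general point of some component, which is the statement above. Irreducibility is now known in all characteristics \cite{CHT}, but we do not use it.
\end{remark}

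The proof in \cite{L} degenerates $f$ to an admissible cover from a chain of elliptic curves to a chain of lines. It finds matching conditions at the nodes for limits of endomorphisms of $f_*L$, solves them with explicit matrices on each component, and propagates the answer along the chain. Existence is deduced from the degeneracy formulas of \cite{L2}. Several parts of the theorem have since been proved in other ways. Cook-Powell--Jensen \cite{CPJ1,CPJ2} obtain dimension and existence tropically, and Pflueger \cite{Pf2} gives a short proof of the upper bound on dimension using Demazure products. These arguments do not give smoothness. Farkas--Feyzbakhsh--Rojas \cite{FFR} use stability conditions on K3 surfaces to treat the loci where the nonnegative part of $\e$ is balanced. Larson--Larson--Vogt \cite{LLV} and Aggarwal \cite{A} prove stronger results by way of regeneration theorems on elliptic chains and the combinatorics of the affine symmetric group.

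The proof below uses a pencil of curves on a ruled surface and induction on the genus. It needs no admissible covers, no matching conditions at nodes, no explicit matrices of endomorphisms, no tableaux or permutations, and no formula for the class of any splitting locus.

\vspace{.1in}
\noindent
\textbf{Key ideas of the proof.}
\begin{enumerate}
\item If $L \mapsto f_*L$ is not a smooth map, Serre duality produces a non-zero endomorphism $\phi$ of some $f_*L$ which vanishes at $0$ and $\infty$ and is trace-orthogonal to all functions on $C$. Such a $\phi$ is \emph{nilpotent}. We regard it simply as an operator on a $k$-dimensional vector space over the function field of $\pp^1$.

\item When $C$ breaks into two components, a multiple of $\phi$ reduces to a non-zero operator of the same kind on one of them. Nilpotence passes to each reduction separately, so the two reductions never have to be compared. By induction we reach genus one.

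\item In genus one, $\phi$ has $k-1$ independent eigenvectors, given by sections of line bundles of degree one. Being nilpotent, it kills them all. An operator of rank one is not trace-orthogonal to all functions, so $\phi$ cannot exist.

\item In large genus, every splitting type occurs as a deformation of an obvious line bundle. An intersection class, which we never compute, transfers this to all $g \geq u(\e)$.
\end{enumerate}
\vspace{.1in}

Several ingredients are borrowed. The Serre dual formulation, the attention to orders of vanishing at points of total ramification, the final contradiction from rank one, and the comparison of two genera in (4) are ideas of \cite{L}, although we use none of its results. The pencil is that of Farkas--Tarasca \cite[\S 2]{FT}, who credit Treibich, with their non-torsion line bundle replaced by one of order $k$. A similar use of torsion on Halphen surfaces appears in \cite{FFR}. Twice-marked elliptic curves have served as building blocks at least since Welters \cite{W}, and \cite{Pf2} is also organized around a property of twice-marked curves that is stable under gluing. What is new, to our knowledge, is the use of nilpotence, which permits the short proofs of Lemmas \ref{elliptic} and \ref{specialize}.

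Section \ref{split} collects standard deformation theory, and Section \ref{degen} constructs the curves. Steps (1)--(3) are carried out in Section \ref{smoothness}, and step (4) in Section \ref{existence}.

\section{Splitting loci} \label{split}

Let $\Bun$ be the stack of rank $k$ vector bundles on $\pp^1$. It is smooth, with tangent space $H^1(End(E))$ at $E$. The bundles isomorphic to $\cO(\e)$ form a smooth locally closed substack of codimension $u(\e)$. Write $\ee \leq \e$ if $|\ee| = |\e|$ and $e'_1 + \cdots + e'_j \leq e_1 + \cdots + e_j$ for all $j$. In this case $\cO(\ee)$ is a specialization of $\cO(\e)$. (The order is generated by the moves $(a,b) \mapsto (a+1,b-1)$ for $b \geq a+2$. The bundle $\cO(a+1) \oplus \cO(b-1)$ is an extension of $\cO(b)$ by $\cO(a)$, and one scales the extension class to zero.)

Given a cover $f\colon C \to \pp^1$, choose a Poincar\'e bundle on $C \times \Pic^d(C)$ that is trivial along $\{c\} \times \Pic^d(C)$ for some $c \in C$. Its push forward $\cE$ to $\pp^1 \times \Pic^d(C)$ defines a morphism
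\begin{equation} \label{tobun}
\Pic^d(C) \to \Bun, \qquad L \mapsto f_*L.
\end{equation}
The differential of \eqref{tobun} at $L$ is the map
\[\delta_L\colon H^1(C, \cO_C) = H^1(\pp^1, f_*\cO_C) \to H^1(\pp^1, End(f_*L))\]
induced by the action of $f_*\cO_C$ on $f_*L$. We call $f$ \textit{Petri general} if $\delta_L$ is surjective for every line bundle $L$ on $C$. This makes sense over any algebraically closed extension of $\ff$.

\begin{Lemma} \label{basic}
Being Petri general is an open condition on $\cH_{k,g}$. If $f$ is Petri general, then:
\begin{enumerate}
\item each $\Sigma_{\e}(C,f)$ is empty or smooth of pure dimension $g - u(\e)$;
\item if $\ee \leq \e$ and $\Sigma_{\ee}(C,f)$ is non-empty, then so is $\Sigma_{\e}(C,f)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
In a family of covers, a Poincar\'e bundle exists \'etale locally on the base. Since top cohomology commutes with base change, the cokernels of the $\delta_L$ are the fibers of a coherent sheaf on the relative $\Pic^d$. By properness, its support has closed image in the base. Twisting by $f^*\cO_{\pp^1}(1)$ shows that only $0 \leq d < k$ need be considered, so the condition is open.

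If $f$ is Petri general, then \eqref{tobun} is smooth. This gives (1). It also shows that the image of \eqref{tobun} is open, which gives (2).
\end{proof}

\section{The degeneration} \label{degen}

A \textit{marked curve} $(C,p,q)$ over an algebraically closed field will mean a smooth connected projective curve with distinct points $p, q$ such that $kp \sim kq$. A function $x$ with divisor $kp - kq$ is unique up to a scalar, and defines a degree $k$ map $C \to \pp^1$.

Choose an elliptic curve $(J,o)$ over $\ff$ with a point $\tau$ of order exactly $k$. (In positive characteristic, any ordinary curve has one.) Let $S = \pp(\cO_J \oplus \cO_J(\tau - o))$, and let $F_i$ be the fiber of $S \to J$ over the point $i\tau$. The two summands give disjoint sections $J_0$ and $J_\infty$, which we label so that $J_\infty - J_0 \sim F_1 - F_0$. As $F_{i+1} - F_i \sim F_1 - F_0$ for all $i$, we may define
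\[\Lambda_g = |F_0 + gJ_\infty| = |F_g + gJ_0|.\]
Taking $g = k$ shows that there is a rational function $x$ on $S$ with divisor $kJ_0 - kJ_\infty$.

Put $p = F_0 \cap J_0$ and $q_g = F_g \cap J_\infty$. A line bundle of degree one on an elliptic curve has a unique effective divisor. Hence a smooth connected $C \in \Lambda_g$ meets $J_0$ only at $p$ and $J_\infty$ only at $q_g$, both transversally. Thus $\Div(x|_C) = kp - kq_g$, and $(C,p,q_g)$ is a marked curve.

We now define, recursively, a smooth connected curve $C_g \in \Lambda_g$ of genus $g$ over an algebraically closed field $K_g \supseteq \ff$. Start with $C_0 = F_0$ and $K_0 = \ff$. For $g \geq 1$, write
\[K = K_{g-1}, \qquad X = C_{g-1}, \qquad Y = J_\infty, \qquad r = q_{g-1}, \qquad q = q_g.\]
Let $\sigma$ and $\sigma'$ be equations of the members $X + Y$ and $F_g + gJ_0$ of $\Lambda_g$, and set
\[\cX = \{\sigma = t\sigma'\} \subset S \times \operatorname{Spec} K[[t]].\]
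The central fiber $\cX_0 = X \cup Y$ is connected of arithmetic genus $g$, and its only singularity is a node at $r$. Since $\tau \neq o$, we have $\sigma'(r) \neq 0$. Near $r$ the family is therefore given by $vw = t$, for suitable local equations $v, w$ of $X, Y$. So $\cX$ is regular, and its generic fiber is smooth and geometrically connected of genus $g$. Let $K_g$ be an algebraic closure of $K((t))$, and let $C_g$ be the geometric generic fiber.

We will use two further features of this family. First, the base points $p$ and $q$ give sections $P$ and $Q$, which meet $\cX_0$ at smooth points lying on $X$ and $Y$ respectively. Second, the functions $x_X = x$ and $x_Y = t^k x$ are units at the generic points of $X$ and $Y$ respectively, and
\begin{equation} \label{divs}
\Div(x_X|_X) = kp - kr, \qquad \Div(x_Y|_Y) = kr - kq.
\end{equation}
For $Y$, this holds because $t^kx$ is the pullback of the function $(\sigma/\sigma')^k x$ on $S$, whose divisor is $k(X - F_g - (g-1)J_0)$.

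\section{Smoothness} \label{smoothness}

We show here that $x\colon C_g \to \pp^1$ is Petri general. Let $(C,p,q)$ be a marked curve over $K$, with function $x$. For a line bundle $L$ on $C$, let $V$ be its space of rational sections. It has dimension $1$ over $K(C)$ and dimension $k$ over $K(x)$, and it contains all the spaces $H^0(L(ap+bq))$. Traces are taken over $K(x)$.

\begin{Definition}
An \textit{obstruction} on $(C,p,q)$ is a line bundle $L$ together with a non-zero $K(x)$-linear map $\phi\colon V \to V$ such that
\begin{enumerate}
\item[(i)] $\phi$ is nilpotent;
\item[(ii)] $\tr(z\phi) = 0$ for all $z \in K(C)$;
\item[(iii)] $\phi$ maps $H^0(L(ap+bq))$ into itself for all $a, b \in \zz$.
\end{enumerate}
\end{Definition}

These conditions are unchanged if $L$ is twisted by multiples of $p$ and $q$. It is enough to check (iii) when $a+b$ is large, because for $n \geq 0$
\[H^0(L(ap+bq)) = H^0(L((a+n)p+bq)) \cap H^0(L(ap+(b+n)q)).\]

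\begin{Lemma} \label{dual}
If $(C,p,q)$ has no obstruction, then the map $f\colon C \to \pp^1$ given by $x$ is Petri general.
\end{Lemma}

\begin{proof}
Suppose $\delta_L$ is not surjective, and let $E = f_*L$. Identify $\omega_{\pp^1}$ with $\cO(-0-\infty)$, and identify $End(E)$ with its dual by the trace pairing. The Serre dual of $\delta_L$ is then
\[H^0(End(E)(-0-\infty)) \to H^0((f_*\cO_C)^\vee(-0-\infty)), \qquad \phi \mapsto (z \mapsto \tr(z\phi)).\]
Take $\phi \neq 0$ in its kernel. It acts on the generic fiber $V$ of $E$, and satisfies (ii). The non-leading coefficients of its characteristic polynomial are regular functions on $\pp^1$ that vanish at $0$. They are therefore zero, which proves (i).

Being an endomorphism of $E$, the map $\phi$ preserves regularity on $C \smallsetminus \{p,q\}$. If $s \in V$ and $mk \leq \ord_p(s) < (m+1)k$, then $x^{-m}s$ lies in the stalk $E_0$. Since $\phi(E_0) \subseteq xE_0$, we get $\ord_p(\phi s) \geq (m+1)k > \ord_p(s)$. The same holds at $q$, which proves (iii).
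\end{proof}

\begin{Lemma} \label{elliptic}
If $C$ has genus one and $p - q$ has order exactly $k$, then $(C,p,q)$ has no obstruction.
\end{Lemma}

\begin{proof}
Suppose $(L,\phi)$ is one. After twisting, $\deg L = 0$. The bundles $L_j = L(jp - jq)$ for $j \in \zz/k$ are pairwise non-isomorphic, so after twisting again, $L_1, \ldots, L_{k-1}$ are non-trivial. For $1 \leq j \leq k-1$, let $s_j$ span the one-dimensional space $H^0(L_j(p))$. By (iii), $s_j$ is an eigenvector of $\phi$, so $\phi(s_j) = 0$ by (i).

As $H^0(L_j) = 0$, the rational section $s_j$ of $L$ has a pole of order exactly $j+1$ at $p$. These orders are distinct modulo $k$, while non-zero elements of $K(x)$ have order divisible by $k$. Hence $s_1, \ldots, s_{k-1}$ are independent over $K(x)$, and $\phi$ has rank one. Write $\phi(v) = \lambda(v)s$ for a non-zero functional $\lambda$ and a non-zero $s \in V$. Now (ii) says that $\lambda(zs) = 0$ for all $z \in K(C)$. Since $K(C)s = V$, this is a contradiction.
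\end{proof}

For the inductive step, we return to the family $\cX$ and the notation of Section \ref{degen}.

\begin{Lemma} \label{specialize}
If $(C_g,p,q)$ has an obstruction, then so does $(X,p,r)$ or $(Y,r,q)$.
\end{Lemma}

\begin{proof}
The obstruction $(L,\phi)$ is defined over a finite extension $K'$ of $K((t))$, and we work over $K'$. Let $R$ be its valuation ring, with uniformizer $\varpi$ and residue field $K$. Replace $\cX$ by its base change to $R$, a normal surface with generic fiber $C$. Let $D$ be the pullback of the Cartier divisor $Y$. Then $D|_X = r$, and $D$ is cut out by $t$ at the generic point of $Y$. Because $\cX_0$ is of compact type, $L$ extends to a line bundle $\cL$ on $\cX$. (The only possible singularity of $\cX$ is $vw = \varpi^n$ at $r$, and its local class group is generated by $Y$.)

\textit{Reducing $\phi$.} For $Z \in \{X,Y\}$, let $M_Z \subset V$ be the stalk of $\cL$ at the generic point of $Z$. It is a module over the discrete valuation ring $R_Z = R[x_Z]_{(\varpi)}$, which has fraction field $K'(x)$ and residue field $K(x_Z)$. The quotient $V_Z = M_Z/\varpi M_Z$ is the space of rational sections of $\cL|_Z$. By \eqref{divs}, it has dimension $k$ over $K(x_Z)$. Lift a basis to $m_1, \ldots, m_k \in M_Z$. If $a_1, \ldots, a_k \in R_Z$ are not all divisible by $\varpi$, then $\sum a_i m_i \notin \varpi M_Z$. Scaling by powers of $\varpi$, we see first that the $m_i$ are a $K'(x)$-basis of $V$, and then that they are an $R_Z$-basis of $M_Z$.

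We may therefore multiply $\phi$ by the least integer power of $\varpi$ that makes it preserve both $M_X$ and $M_Y$. It then induces operators $\phi_X$ on $V_X$ and $\phi_Y$ on $V_Y$, not both zero. Both are nilpotent. Both satisfy (ii), since a rational function on $Z$ lifts to the local ring of $\cX$ along $Z$, and trace commutes with reduction modulo $\varpi$.

\textit{Checking (iii).} We treat $\phi_X$; the argument for $\phi_Y$ is symmetric. Take $a, b$ with $a+b$ large, then take $c$ large, and put $\cN = \cL(aP + bD + cQ)$. On a normal surface, regularity of a section is tested in codimension one, so inside $V$ we have
\[H^0(\cX, \cN) = H^0(C, L(ap+cq)) \cap M_X \cap t^{-b}M_Y.\]
The operator $\phi$ preserves each term on the right, so it preserves $H^0(\cX,\cN)$. The restriction map
\[H^0(\cX,\cN) \to H^0(X, \cN|_X) = H^0(X, \cL|_X(ap+br))\]
is induced by $M_X \to V_X$, so it intertwines $\phi$ with $\phi_X$. It remains to see that this map is surjective. By our choice of $a, b, c$, the outer terms of
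\[0 \to \cN|_Y(-r) \to \cN|_{\cX_0} \to \cN|_X \to 0\]
have no $H^1$. Hence sections extend from $X$ to $\cX_0$. Also $H^1(\cN|_{\cX_0}) = 0$, so they extend further to $\cX$ by cohomology and base change.
\end{proof}

\begin{Corollary} \label{petri}
For every $g \geq 1$, the Petri general covers form a non-empty open subset of $\cH_{k,g}$.
\end{Corollary}

\begin{proof}
The curves $C_1$ and $Y$ map isomorphically to $J$, and in each case the two marked points differ by $\tau$. By Lemma \ref{elliptic}, they have no obstruction. By Lemma \ref{specialize} and induction, neither does $(C_g,p,q_g)$. So $x\colon C_g \to \pp^1$ is Petri general by Lemma \ref{dual}.

This map is also separable. Indeed, $x|_{C_1}$ is not a proper power, as $\tau$ has order exactly $k$, so $dx \neq 0$ on $C_1$. This condition passes from $C_{g-1} \subset \cX_0$ to the generic fiber $C_g$. Thus the open set of Lemma \ref{basic} has a $K_g$-point, and is non-empty.
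\end{proof}

\section{Existence} \label{existence}

Existence is easy when the genus is large.

\begin{Lemma} \label{large}
Fix $\e$. If $g$ is sufficiently large, then $\Sigma_{\e}(C,f)$ is non-empty for every Petri general cover of genus $g$.
\end{Lemma}

\begin{proof}
Let $m = |\e| - (k-1)e_1$, and suppose that $d = g + k - 1 + |\e|$ is at least $mk$. Twist $f^*\cO_{\pp^1}(m)$ by an effective divisor of degree $d - mk$. The splitting type $\ee$ of the resulting bundle has $|\ee| = |\e|$ and $e'_k \geq m$. For $j < k$, it follows that
\[e'_1 + \cdots + e'_j \leq \frac{j}{k-1}(|\e| - m) = je_1 \leq e_1 + \cdots + e_j.\]
So $\ee \leq \e$, and Lemma \ref{basic}(2) applies.
\end{proof}

To lower the genus we follow the strategy of \cite[\S 5]{L}. We need only two standard facts, both valid in any characteristic.

\begin{enumerate}
\item[(A)] Let $W$ be a representation of $G = \GL_n \times \GL_{n'}$, and let $\Omega \subseteq W$ be an invariant closed subvariety of codimension $u$. Vector bundles $A, B$ of ranks $n, n'$ on a smooth variety determine a vector bundle $W(A,B)$ with a subvariety $\Omega(A,B)$. The class of $\Omega(A,B)$ is the pullback of a polynomial of weighted degree $u$ in the Chern classes of $A$ and $B$, and this polynomial depends only on $\Omega \subseteq W$. It is the class of $\Omega$ in the equivariant Chow ring of $W$, which is the polynomial ring on these Chern classes \cite{EG}.

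\item[(B)] For $d \geq 2g-1$, the push forward to $\Pic^d(C)$ of a Poincar\'e bundle, normalized as in Section \ref{split}, is a vector bundle with total Chern class numerically equivalent to $e^{-\theta}$. Here $\theta$ is the ample class of the theta divisor. See \cite[Ch.~VII]{ACGH}, or \cite[Example 14.4.5]{F2} for arbitrary characteristic.
\end{enumerate}

\begin{Lemma} \label{transfer}
Let $f\colon C \to \pp^1$ and $f'\colon C' \to \pp^1$ be Petri general covers of degree $k$ and genera $g$ and $g'$. If $\Sigma_{\e}(C',f')$ is non-empty and $u(\e) \leq g$, then $\Sigma_{\e}(C,f)$ is non-empty.
\end{Lemma}

\begin{proof}
Write $u = u(\e)$. Adding a constant to all $e_i$ only translates the splitting loci. We may thus assume that $e_1 \geq 0$ and $n = |\e| \geq \max\{g,g'\}$.

A bundle $E$ on $\pp^1$ of rank $k$ and degree $n$ with nonnegative summands has a functorial resolution
\begin{equation} \label{res}
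0 \to H^0(E(-1)) \otimes \cO(-1) \to H^0(E) \otimes \cO \to E \to 0
\end{equation}
(see \cite{S}; exactness is checked on each summand). So $E$ determines, and is determined by, an orbit of $G = \GL_n \times \GL_{n+k}$ on the space $W$ of $(n+k) \times n$ matrices of linear forms. The stabilizer is $\Aut(E)$, so the orbit has codimension
\[2n(n+k) - n^2 - (n+k)^2 + h^0(End(E)) = h^0(End(E)) - k^2 = h^1(End(E)).\]
Let $\Omega$ be the closure of the orbit of $\cO(\e)$. It has codimension $u$, and all other orbits in it have larger codimension.

On $\Pic^d(C)$ we have $d - k = g - 1 + n \geq 2g-1$. Hence $H^1((f_*L)(-1)) = 0$, that is, $f_*L$ has nonnegative summands, for every $L$. The push forwards $A$ and $B$ of $\cE(-1)$ and $\cE$ to $\Pic^d(C)$ are bundles of ranks $n$ and $n+k$, and (B) applies to both. The resolutions \eqref{res} define a section $s$ of $W(A,B)$. By (A) and (B), we have a numerical equivalence
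\[s^*[\Omega(A,B)] \equiv a\,\theta^u,\]
where $a \in \qq$ depends only on $\Omega$.

This class is supported on $T = s^{-1}(\Omega(A,B))$. Every component of $T$ has codimension at most $u$, since $W(A,B)$ is smooth. On the other hand, $T$ is the union of $\Sigma_{\e}(C,f)$ and finitely many loci $\Sigma_{\ee}(C,f)$ with $u(\ee) > u$. By Lemma \ref{basic}(1), it follows that $\Sigma_{\e}(C,f)$ is dense in $T$, and that $T$ is empty or of pure codimension $u$. The components of a proper intersection have positive multiplicities \cite[Proposition 7.1]{F2}. As $\theta$ is ample and $u \leq g$, we conclude that
\[\Sigma_{\e}(C,f) \neq \varnothing \iff a > 0.\]
We have $u \leq g'$ by Lemma \ref{basic}(1), so the same equivalence holds for $(C',f')$, with the same $a$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We take the open set of Petri general covers, which is non-empty by Corollary \ref{petri}. For such a cover, Lemma \ref{basic}(1) shows that $\Sigma_{\e}(C,f)$ is empty or smooth of pure dimension $g - u(\e)$. In particular, it is empty if $u(\e) > g$. Suppose $u(\e) \leq g$. Corollary \ref{petri} and Lemma \ref{large} provide a Petri general cover $f'\colon C' \to \pp^1$ of large genus with $\Sigma_{\e}(C',f')$ non-empty. By Lemma \ref{transfer}, $\Sigma_{\e}(C,f)$ is non-empty as well.
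\end{proof}

\end{document}
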